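# The extinction profile for a diffusive Hamilton–Jacobi equation with critical absorption: non-radial data and the sharp tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2N/(N+1)<p<2$. Iagar and Laurençot found the extinction profile of solutions of $u_t-\Delta_pu+|\nabla u|^{p-1}=0$ whose initial data are radial, radially non-increasing and exponentially decaying. We remove all three assumptions. Every non-trivial non-negative Lipschitz datum that is $o(|x|^{-(p-1)/(2-p)})$ leads to a translate of the same profile, and the convergence is uniform in relative error. The decay condition is sharp.

## 1. Known results and the new theorem

Let $N\ge1$ and $2N/(N+1)<p<2$. We study
$$
u_t+\mathcal Au=0\ \text{ in }(0,\infty)\times\mathbb R^N,\qquad \mathcal Au:=-\Delta_pu+|\nabla u|^{p-1},\tag{1.1}
$$
with $u(0)=u_0\in W^{1,\infty}(\mathbb R^N)$, $u_0\ge0$, $u_0\not\equiv0$. Let $T=\sup\{t:u(t)\not\equiv0\}$ be the extinction time, and put
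$$
\beta=\frac1{2-p},\qquad \sigma=\frac{p-1}{2-p}=\beta-1,\qquad \nu=\frac1{p-1},\qquad p'=\frac p{p-1}.
$$
Let $f_a$ solve
$$
(|f'|^{p-2}f')'+\tfrac{N-1}r|f'|^{p-2}f'+f-|f'|^{p-1}=0,\qquad f(0)=a>0,\quad f'(0)=0 .
$$
When $f_a>0$, it gives the separable solutions
$$
[(2-p)(T'-t)_+]^\beta f_a(|x|),\qquad T'>0.\tag{1.2}
$$
Iagar and Laurençot proved the following two results.

**Theorem A** ([1, Theorem 2.1]; [2] for $N=1$). *There is $a_*>0$ with these properties. If $a>a_*$, then $f_a$ changes sign. If $a<a_*$, then $f_a>0$ and $f_a(r)\sim(r/\sigma)^{-\sigma}$ at infinity. The profile $f_*:=f_{a_*}$ is positive, and $f_*(r)\sim c_*r^{-(N-1)\nu}e^{-\nu r}$ with $c_*>0$.*

**Theorem B** ([1, Theorem 2.2]). *If $u_0$ is radial, radially non-increasing, and $u_0\le Ce^{-\nu|x|}$, then $[(2-p)(T-t)]^{-\beta}u(t)\to f_*(|\cdot|)$ in $L^\infty$ as $t\uparrow T$.*

It is suggested in [1] that the exponential decay could be relaxed. The same authors later showed that $O(|x|^{-\sigma})$ is the optimal tail for finite-time extinction [4]. For absorption $|\nabla u|^q$ with $p-1<q<p/2$, they obtained extinction rates [4] and studied self-similar profiles [5]. To my knowledge, Theorem B has remained the best convergence result for (1.1).

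**Theorem 1.** *Suppose that $K:=\limsup_{|x|\to\infty}|x|^\sigma u_0(x)<\infty$, so that $0<T<\infty$. Put $T_K=\beta\sigma^{1-p}K^{2-p}$.*

*(a) Assume $T_K<T$. This holds in particular whenever $u_0(x)=o(|x|^{-\sigma})$. Then there is $x_0\in\mathbb R^N$ such that*
$$
\lim_{t\uparrow T}\ \sup_{x\in\mathbb R^N}\left|\frac{u(t,x)}{[(2-p)(T-t)]^{\beta}f_*(|x-x_0|)}-1\right|=0.\tag{1.3}
$$

*(b) If $|x|^\sigma u_0(x)\to K$, then the condition $T_K<T$ is also necessary for (1.3).*

This improves Theorem B in three ways.

- No symmetry or monotonicity is assumed.
- The exponential tail is replaced by a sharp algebraic one. The solutions (1.2) with $a<a_*$ have $T=T_K$, and for them even the $L^\infty$ convergence to a translate of $f_*$ fails. In particular, $o(|x|^{-\sigma})$ cannot be replaced by $O(|x|^{-\sigma})$.
- The convergence holds in relative error on all of $\mathbb R^N$.

We use Theorem A but not Theorem B.

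**Method.** The gradient-flow structure used in [1] requires radial monotonicity. So, unlike in variational problems such as [11], we have to prove asymptotic symmetry before knowing that limits are stationary. We use moving planes, following Poláčik's idea [10] of comparing the decay rates of the two signs of a reflected difference.

There are two obstacles. First, general data give no starting position for the planes. Section 3 shows that the flow creates one. Second, the linearized equation has unbounded coefficients at critical points. Lemma 11 replaces the narrow-domain maximum principle there by doubling variables and using the strict inequality $u_t<0$.

## 2. Tools

We write $r=|x|$, $\hat x=x/|x|$, and
$$
\varrho=r^{N-1}e^r,\qquad \Gamma=(1+r)^{-(N-1)\nu}e^{-\nu r}.
$$
The notation $f\asymp g$ means $cg\le f\le Cg$. The positive constants $c,C$ may depend on $u_0$. Let $A(\xi)$ be the Hessian of $|\xi|^p/p$, so that $\Delta_pw=A(\nabla w):D^2w$ where $\nabla w\neq0$.

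We use the classical linear theory: maximum principles, Hopf's lemma, Schauder estimates and the Krylov–Safonov Harnack inequality [14]. We also use the following facts.

**(T1)** Viscosity solutions of (1.1), in the sense of Ohnuma and Sato, obey the comparison principle and are stable under locally uniform limits [6, Section 3 and Theorem 6.1].

**(T2)** If a family of weak solutions and their spatial gradients are locally uniformly bounded, then both are locally uniformly Hölder continuous [7]. By Schauder theory, solutions are smooth where the gradient does not vanish. So every sequence in such a family has a subsequence that converges locally uniformly together with its gradients, and in $C^\infty_{\rm loc}$ where the limiting gradient is non-zero. *Convergence of solutions is always meant in this sense.*

**(T3)** The Cauchy problem has a unique viscosity solution. It is a weak solution and satisfies
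$$
|\nabla u|\le C(N,p)\big(1+\|u_0\|_\infty^{(2-p)/p}t^{-1/p}\big)\,u .\tag{2.1}
$$
See [3, Theorems 1.3(iv) and 6.2] for integrable data. Data tending to zero at infinity are covered by approximating with $(u_0-1/n)_+$ and using (T1) and (T2). By (2.1), $u>0$ in $(0,T)\times\mathbb R^N$.

**(T4)** If $w\in C^1$ and $\Delta_pw\in L^2_{\rm loc}$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}$ [8, Theorem 2.1]. This is trivial for $N=1$.

Since $K<\infty$, $u$ lies below a solution (1.2) with $a<a_*$. Hence $T<\infty$, and $u\to0$ as $|x|\to\infty$, uniformly in $t$.

**Homogeneity.** For $k>1$, the function
$$
u_k(t)=k\,u\big(t'+k^{p-2}(t-t')\big)\tag{2.2}
$$
is a solution, and $0\le u_k-u\le(k-1)\|u(t')\|_\infty$ for $t\ge t'$. As in Bénilan and Crandall [9], this gives
$$
t\mapsto t^{-\beta}u(t,x)\ \text{ is non-increasing},\qquad |u_t(t)|\le\frac{\beta\|u(t')\|_\infty}{t-t'}\quad(t>t').\tag{2.3}
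$$

**Barriers.** For radial decreasing $w$ we have $\mathcal Aw=\varrho^{-1}(\varrho|w_r|^{p-1})_r$. For $\ell\ge0$ and $r\ge\ell+2$, put
$$
G_{\pm,\ell}(r)=\int_r^\infty\Big(\frac{1\mp(y-\ell)^{-1}}{\varrho(y)}\Big)^{\nu}dy,\qquad G_\pm=G_{\pm,0}.
$$
Then $G_{\pm,\ell}\asymp\Gamma$ and $\mathcal AG_{\pm,\ell}=\pm(r-\ell)^{-2}/\varrho$. Consequently
$$
\pm\mathcal A(bG_{\pm,\ell})\ge c\,(r-\ell)^{-2}(bG_{\pm,\ell})^{p-1}\qquad(b>0).\tag{2.4}
$$
These constants depend only on $N$ and $p$. Also, $G_\pm\sim(p-1)\varrho^{-\nu}$ at infinity.

Until the proof of Theorem 1(b), we assume $T_K<T$.

## 3. The flow creates a reflection inequality

**Lemma 2.** *There is $t_0\in(0,T)$ such that $u\asymp\Gamma$ on every compact subinterval of $(t_0,T)$.*

*Proof.* Let $0<\mu<\nu$, and let $b\ge0$ solve $b'=-(1-\mu/\nu)(\sigma b)^{p-1}$ with $b(0)>K$. It vanishes from the time
$$
t_0=\beta\sigma^{1-p}b(0)^{2-p}/(1-\mu/\nu)
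$$
onwards. Choose $\mu$ and $b(0)$ so that $t_0<T$.

Put $\bar u=b(t)r^{-\sigma}+Be^{-\mu r}$ and $\psi=-\bar u_r$. For $r\ge\beta/\mu$ we have $\psi_r\ge-\mu\psi$, so
$$
\mathcal A\bar u\ge(1-\mu/\nu)\psi^{p-1}\ge(1-\mu/\nu)(\sigma b)^{p-1}r^{-\sigma}=-\bar u_t .
$$
Take $R\ge\beta/\mu$ with $u_0\le b(0)r^{-\sigma}$ for $r\ge R$, and set $B=\|u_0\|_\infty e^{\mu R}$. Comparison in $\{r>R\}$ gives $u\le Be^{-\mu r}$ on $\mathbb R^N$ for $t\ge t_0$.

Next put $\vartheta=(2-p)\mu/2$, $k=2\nu/\vartheta$ and $W=(B_1/(t-t_0))^kG_+$. At any point where $W\le Be^{-\mu r}$,
$$
r^{-2}W^{p-2}\ge ce^{\vartheta r},\qquad \frac{B_1}{t-t_0}\le (B/G_+)^{1/k}\le Ce^{\vartheta r}.
$$
By (2.4), at such a point $W_t+\mathcal AW\ge(cB_1-k)W/(t-t_0)$. Choose $B_1$ so large that this is positive and that $W\ge\|u_0\|_\infty$ on $(t_0,T]\times\{r=2\}$.

If $u-W$ were positive somewhere, it would have a positive maximum in $(t_0,T)\times\{r>2\}$. There $W<u\le Be^{-\mu r}$, which contradicts the subsolution property of $u$. Hence $u\le W$, and the upper bound follows.

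By (2.4), $\varepsilon(t-t_0)^\beta G_-$ is a subsolution in $\{r>2\}$ for small $\varepsilon$. Given $t'<T$, it lies below $u$ on $[t_0,t']\times\{r=2\}$ after decreasing $\varepsilon$. Comparison and positivity give the lower bound. ∎

Let $\mathcal U_M$ be the class of solutions $U$ of (1.1) on $\mathbb R\times\mathbb R^N$ that are non-increasing in time and satisfy
$$
M^{-1}\le e^{\nu x_1}U\le M,\qquad |\nabla U|\le MU .
$$
This class is compact. It is invariant under
$$
U\mapsto e^{\nu y_1}U(\tau_0+e^{-(2-p)\nu y_1}\tau,\ y+x).\tag{3.1}
$$
For a positive solution $u$, the function $w=-(p-1)\log u$ satisfies
$$
-\Delta_pw+|\nabla w|^p-|\nabla w|^{p-1}=\nu^{1-p}u^{1-p}u_t .\tag{3.2}
$$

**Lemma 3.** *If $U\in\mathcal U_M$ depends only on $(\tau,x_1)$, or is independent of the time $\tau$, then $U=ce^{-\nu x_1}$.*

*Proof. First case.* Write $x$ for $x_1$ and put $g=-|U_x|^{p-2}U_x$. Since $U_\tau\le0$, we have $g_x+|g|\ge0$ at each time. So $e^xg$ is non-decreasing on intervals where $g>0$, and positivity of $g$ propagates to the right. As $U\to\infty$ when $x\to-\infty$, it follows that $g>0$ everywhere. Thus $U$ is smooth. Compactness and (3.1) now give
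$$
-U_x\ge cU,\qquad |U_\tau|\le Ce^{-x}.
$$

Fix $\delta,\ell>0$ and let $D(\tau,x)=U(\tau,x+\ell)-U(\tau+\delta,x)$. Since $\nu>1$, these bounds give $\underline x$ such that $D\le0$ for all $x\le\underline x$ and all $\tau$. Also $D\to0$ as $x\to+\infty$, uniformly in $\tau$. By the maximum principle, $\sup_xD_+(\tau,x)$ is non-increasing in $\tau$.

As $\tau\to-\infty$, $U(\tau,\cdot)$ converges monotonically, and uniformly on $[\underline x,\infty)$. Since $D\le U(\tau,x)-U(\tau+\delta,x)$, we get $\sup_xD_+\to0$. Hence $D\le0$ everywhere. Letting $\ell\to0$ gives $U_\tau\ge0$, so $U_\tau=0$. Then $g_x+g=0$, and $U=ce^{-\nu x}$.

*Second case.* The function $w=-(p-1)\log U$ solves (3.2) with zero right-hand side, and $w-x_1$ and $\nabla w$ are bounded. Let $n$ be a unit vector with $n_1>0$, and let $m=\sup\partial_nw\ge n_1$.

By (3.1) and compactness, there is a function $w_\infty$ of the same kind with $\partial_nw_\infty\le m=\partial_nw_\infty(0)$. Near each point of the closed set $\{\partial_nw_\infty=m\}$ the gradient is non-zero. There $\partial_nw_\infty$ solves a linear elliptic equation without zero-order term. By the strong maximum principle the set is open, so it is all of $\mathbb R^N$.

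Boundedness of $w_\infty-x_1$ forces $m=n_1$. Letting $n_1\to0$ shows that $w$ depends only on $x_1$, and the first case applies. ∎

**Proposition 4.** *There are $t_1\in(t_0,T)$ and $R_0>0$ such that*
$$
u(t,x)\le u(t,y)\quad\text{whenever}\quad t\ge t_1,\quad |x|^2-|y|^2\ge2R_0|x-y|.\tag{3.3}
$$

*Proof.* For $x\ne y$, the spatial condition says that $x$ and $y$ are mirror images in a hyperplane at distance at least $R_0$ from the origin, with $x$ on the far side. By comparison in half-spaces, it suffices to prove (3.3) at $t=t_1$.

*Step 1: choice of $t_1$.* The function
$$
t\mapsto t^{-\beta}\int(1+r)^{-N-1}\Gamma^{-1}u(t,x)\,dx
$$
is finite on $(t_0,T)$, and its integrand is non-increasing in $t$ by (2.3). Let $t_1$ be a point of differentiability. For $t$ near $t_1$,
$$
\int(1+r)^{-N-1}\Gamma^{-1}|u(t)-u(t_1)|\,dx\le C|t-t_1| .
$$
Define the solutions $U_y(\tau,x)=\Gamma(y)^{-1}u(t_1+\Gamma(y)^{2-p}\tau,y+x)$. For $|\tau|\le L$ and large $|y|$,
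$$
\int_{B_L}|U_y(\tau)-U_y(0)|\,dx\le C_L|y|^{N+1}\Gamma(y)^{2-p}|\tau| .\tag{3.4}
$$
By Lemma 2, (2.1) and (2.3), the family $U_y$ is relatively compact as $|y|\to\infty$, and each limit belongs to some $\mathcal U_M$ after a rotation. By (3.4) the limit is stationary, so it is an exponential by Lemma 3. The convergence is therefore smooth.

For $w=-(p-1)\log u(t_1)$, this yields
$$
\nabla w-\hat x\to0,\qquad D^2w\to0\qquad(|x|\to\infty).\tag{3.5}
$$
Let $E$ be the right-hand side of (3.2) at time $t_1$, so that $E(y+x)=\nu^{1-p}(U_y^{1-p}\partial_\tau U_y)(0,x)$. For large $|y|$, $E$ is bounded in $C^2(B_1(y))$. By (3.4), it is exponentially small in $L^1(B_1(y))$. Interpolation gives $|\nabla E(y)|\le Ce^{-c|y|}$.

*Step 2: angular derivatives.* Let $S$ be a skew-symmetric matrix of norm at most one, and let $\zeta=Sx\cdot\nabla w=O(r)$. Differentiating (3.2) along rotations gives, for large $r$,
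$$
\mathcal M\zeta=Sx\cdot\nabla E,\qquad \mathcal M=-A(\nabla w):D^2+\mathbf b\cdot\nabla,
$$
where $\mathbf b=\hat x+o(1)$ by (3.5). So there is $R$, independent of $S$, such that for $r\ge R$,
$$
w_r\ge\tfrac12,\qquad \mathcal M(r^2)>0,\qquad \mathcal M(-1/r)\ge\tfrac12r^{-2}\ge|\mathcal M\zeta| .
$$
The maximum principle gives $|\zeta|\le C-1/r+\varepsilon r^2$ on $\{r\ge R\}$ for every $\varepsilon>0$. Thus $|\zeta|\le C$, and
$$
|w(r\hat x)-w(r\hat y)|\le C_1|\hat x-\hat y|\qquad(r\ge R).
$$
For $N=1$, this inequality follows directly from Lemma 2.

*Step 3: conclusion.* Let $x\ne y$ be as in (3.3). Suppose first that $|y|\ge R$. Since $2|x-y|\ge(|x|+|y|)|\hat x-\hat y|$, we have $|x|-|y|\ge R_0|\hat x-\hat y|$. Hence, if $R_0\ge2C_1$,
$$
w(x)-w(y)\ge\tfrac12(|x|-|y|)-C_1|\hat x-\hat y|\ge0 .
$$
If $|y|<R$, use that $|x|\ge R_0$ and that $w\to\infty$ at infinity. This gives $w(x)\ge w(y)$ for $R_0$ large. ∎

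## 4. Estimates up to the extinction time

Define $s$ and $v$ by
$$
e^{-s}=[(2-p)(T-t)]^\beta,\qquad u(t,x)=e^{-s}v(s,x).
$$
Then $v_s+\mathcal Av=v$. Let $s_1$ correspond to $t_1$.

**Lemma 5.** *We have $v(s,x)\asymp\Gamma(x)$, uniformly for $s\ge s_1$.*

*Proof.* Fix $t\in[t_1,T)$, $R\ge1$ and $y$, and let $m=\min_{\bar B_R(y)}u(t)$. For a suitable $C=C(N,p)$, the function
$$
(t',x)\mapsto m\big(1-(|x-y|/R)^{p'+1}\big)-Cm^{p-1}R^{1-p}(t'-t)
$$
is a subsolution in $B_R(y)$, and it lies below $u$ for $t'\geq t$ by comparison. Evaluating at $(T,y)$ gives
$$
\min_{\bar B_R(y)}v(s)\le CR^{-\sigma}.
$$
With $R=1$ and (2.1), this shows $v\le C$. By (3.3), $v(s,x)\le v(s,y)$ when $|y|\le|x|-2R_0$. So $v\to0$ as $|x|\to\infty$, uniformly in $s$.

Let $\bar v=\varepsilon_0G_{+,\ell}/\Gamma(\ell+2)$. Then $\bar v\le C\varepsilon_0e^{-\nu(r-\ell)}$. By (2.4), $\mathcal A\bar v\ge\bar v$ in $\{r>\ell+2\}$ for a small $\varepsilon_0$ independent of $\ell$. For large $\ell$ we have $v\le c\varepsilon_0\le\bar v$ on $\{r=\ell+2\}$, and $v(s_1)\le\bar v$ by Lemma 2. Comparison gives $v\le C\Gamma$.

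For the lower bound, fix $a<a_*$. If $v(s)\le f_a/2$ everywhere, comparison with (1.2) would give extinction before $T$. So $v(s,x)>f_a(|x|)/2$ for some $x$, and $|x|\le C$ by the upper bound. By (2.1), $v\ge c$ on $\bar B_2$. Comparison with the stationary subsolution $cG_-$, using Lemma 2 at time $s_1$, completes the proof. ∎

By (2.1), and by (2.3) with $t'=2t-T$, the functions $\nabla v$, $v_s$ and $\mathcal Av$ are bounded for large $s$. By (T2), $\nabla v$ is uniformly continuous for large $s$.

Let $\omega$ be the set of all limits $V(s,x)=\lim v(s_n+s,x)$ with $s_n\to\infty$. It is non-empty, compact and invariant under time shifts. Its elements solve $V_s+\mathcal AV=V$ on $\mathbb R\times\mathbb R^N$ and inherit the uniform estimates on $v$.

**Lemma 6.** *As $|x|\to\infty$, uniformly for $s\ge s_1+1$,*
$$
\nabla v=-\nu v\,(\hat x+o(1)),\qquad D^2v=\nu^2v\,(\hat x\otimes\hat x+o(1)).\tag{4.1}
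$$

*Proof.* Take times $t_n$ in this range and points $y_n$ with $|y_n|\to\infty$. After passing to a subsequence and rotating, $\hat y_n\to e_1$. Put $k_n=u(t_n,y_n)$, so that $k_n^{2-p}=o(T-t_n)$. By Lemma 5, (2.1) and (2.3), a subsequence of
$$
k_n^{-1}u(t_n+k_n^{2-p}\tau,\ y_n+x)
$$
converges to some $U\in\mathcal U_M$.

If $x_1>\bar x_1$, the pair $y_n+x$, $y_n+\bar x$ satisfies the condition in (3.3) for large $n$. Hence $U(\tau,x)\le U(\tau,\bar x)$. By continuity, $U$ depends only on $(\tau,x_1)$. Lemma 3 gives $U=e^{-\nu x_1}$, so the convergence is smooth. This proves (4.1). ∎

**Lemma 7.** *For every $R$ there is $h_0>0$ such that $\mathcal Av(s)\ge h_0$ in $B_R$ for all large $s$.*

*Proof.* We may take $R$ so large that all $V\in\omega$ have non-zero gradient for $|x|\ge R-1$. In that region $h=V-V_s$ solves a linear parabolic equation, and $h\ge0$ by (2.3).

Suppose $h(0,\bar x)=0$ with $|\bar x|=R$. The strong maximum principle then gives $V(s,\bar x)=e^sV(0,\bar x)$ for all $s\le0$, contradicting Lemma 5. By compactness, therefore,
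$$
-u_t\ge c(T-t)^{\sigma}\quad\text{on }\partial B_R,\ \text{ for }t\text{ near }T .
$$

Let $M>1$, $t''=T-\tau$ and $t'=T-M\tau$, with $\tau$ small. Define $u_k$ by (2.2). As $k\downarrow1$, the quotient $(u_k-u)/(k-1)$ converges uniformly on the parabolic boundary of $(t',t'']\times B_R$ to
$$
u-(2-p)(t-t')u_t\ \ge\ c(T-t')(T-t)^\sigma\ \ge\ cM\tau^\beta .
$$
(At $t=t'$ the left-hand side means $u(t')$.) Compare $u_k$ with $u$ plus a constant and let $k\downarrow1$. Wherever $u_t(t'',x)$ exists in $B_R$, we obtain
$$
C\tau^\beta-(2-p)(M-1)\tau\,u_t(t'',x)\ge cM\tau^\beta .
$$
Here $c$ and $C$ do not depend on $M$. Fixing $M$ large gives $-u_t\ge c\tau^\sigma$, that is, $v-v_s\ge h_0$ almost everywhere. Since $\nabla v$ is continuous, the distributional inequality $\mathcal Av(s)\ge h_0$ holds at every large time. ∎

## 5. Asymptotic symmetry

### Setting and choice of constants

We move planes in the direction $e_1$. For $|\lambda|\le R_0+1$, put
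$$
H=H_\lambda=\{x_1>\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),\qquad \tilde v(s,x)=v(s,x^\lambda),\qquad z=v-\tilde v .
$$
For $V\in\omega$, define $\tilde V$ and $Z=V-\tilde V$ in the same way. Let
$$
\phi=e^{-\nu r/2},\qquad m(s)=\sup_Hz_+(s)/\phi .
$$
By Lemma 5, $z/\phi\to0$ uniformly at spatial infinity, so $m$ is continuous in $(s,\lambda)$. Throughout this section $s$ is large, and all constants are independent of $s$ and $\lambda$.

The convex combinations of $v$ and $\tilde v$ satisfy (4.1) uniformly. Fix $R_1>R_0+1$ so that, for $r\ge R_1$, their gradients have size $\asymp\Gamma$ and their Hessians are $O(\Gamma)$. In that region,
$$
z_s=\mathcal Lz+z,\qquad \mathcal L=-\int_0^1\mathcal A'\big(\vartheta v+(1-\vartheta)\tilde v\big)\,d\vartheta ,\tag{5.1}
$$
where $\mathcal A'$ is the linearization of $\mathcal A$. The operator $\mathcal L$ is elliptic and has no zero-order term. Equation (5.1) also holds near any point where $\nabla v=\nabla\tilde v\ne0$, and $Z$ satisfies the analogous equation.

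For $w=e^{-\nu x_1}$, a direct computation gives
$$
\mathcal A'(w)e^{-\nu x_1/2}=\tfrac14\nu^{p-1}w^{p-2}e^{-\nu x_1/2}.
$$
By homogeneity and (4.1), it follows that $\mathcal L\phi\le-c\Gamma^{p-2}\phi$ for large $r$.

We now fix constants, in this order.

1. Let $h_0$ be given by Lemma 7 for $B_{3R_1}$. Then $\mathcal Av\ge h_0$ and $\mathcal A\tilde v\ge h_0$ in $B_{R_1}$.
2. Let $x_*=(R_1+3)e_1$ and $\chi=(1-|x-x_*|^2/4)^2$. Since $\mathcal L\chi>0$ near $\partial B_2(x_*)$, there is $\gamma>0$ with $\mathcal L\chi\ge-\gamma\chi$ in $B_2(x_*)$.
3. Choose $R>R_1+5$ with $\mathcal L\phi\le-(\gamma+2)\phi$ for $r\ge R$.
4. Choose $\eta>0$ so small that $|\nabla v|>\eta$ for $R_1\le r\le R$ and, with $\theta=(2\eta)^p$,
$$
\eta^{p-1}\le\frac{h_0}2,\qquad 5(1+\gamma)\theta<\frac{h_0^2}{4N}.\tag{5.2}
$$

We will propagate the following property:
$$
x\in H\cap\bar B_R,\quad z(s,x)>0\quad\Longrightarrow\quad|\nabla v(s,x)|+|\nabla\tilde v(s,x)|<\eta .\tag{$P_s$}
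$$
It implies $z(s)\le0$ in $H\cap\{R_1\le r\le R\}$.

### Away from critical points

The next lemma adapts an idea of Damascelli and Sciunzi [12].

**Lemma 8.** *For $V\in\omega$, the set $\mathcal N=\{x:\nabla V(0,x)\ne0\}$ is dense and has no bounded component.*

*Proof.* Let $W=V(0)$. Its critical set lies in $B_{R_1}$, where $\mathcal AW\ge h_0$, so it has empty interior.

Suppose $E$ is a bounded component of $\mathcal N$, and let $\mu=\min_{\bar E}W$. This minimum is attained only on $\partial E$, where $\nabla W=0$. So for small $\varepsilon$ we have $-\Delta_pW\ge h_0/2$ on the non-empty open set $E\cap\{W<\mu+\varepsilon\}$.

By (T4), $g=|\nabla W|^{p-1}\in W^{1,2}_{\rm loc}$. Let $j:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function
$$
\varphi=\mathbf 1_E\,(\mu+\varepsilon-W)_+\,j(g/\delta)
$$
is Lipschitz with compact support in $E$. Testing with it and dropping a non-positive term gives
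$$
\frac{h_0}2\int\varphi\le\int|\nabla W|^{p-2}\nabla W\cdot\nabla\varphi\le C\int_{E\cap\{\delta<g<2\delta\}}|\nabla g| .
$$
As $\delta\to0$, the right-hand side tends to zero and the left-hand side has a positive limit. This is a contradiction. ∎

**Lemma 9.** *Let $V\in\omega$ and suppose $Z\le0$ in $[-1,0]\times H$. If $Z(0)$ and $\nabla Z(0)$ both vanish at some point of $\mathcal N$, then $Z(0)\equiv0$.*

*Proof.* The set $S$ of such points is closed in $\mathcal N$ and invariant under the reflection. Near a point of $S$, $Z$ solves a uniformly parabolic linear equation, and it has a fixed sign on each side of $\partial H$. The strong maximum principle, together with Hopf's lemma if the point is on $\partial H$, shows that $Z(0)=0$ nearby. So $S$ is a union of components of $\mathcal N$.

By Lemma 8, $\mathcal N$ is connected if $N\ge2$. If $N=1$, it consists of two half-lines, and $S$ contains both by reflection invariance. Thus $S=\mathcal N$, which is dense. ∎

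**Lemma 10.** *There is $\kappa>0$ such that the following holds for all large $s$ and all $\alpha>0$. If throughout $[s-1,s]$ we have $m\le\kappa\alpha$ and $z\le-\alpha$ in $B_1(x_*)$, then $(P_s)$ holds.*

*Proof.* Otherwise there are counterexamples with $\kappa=1/n$, times $s_n\to\infty$, numbers $\alpha_n$, positions $\lambda_n\to\lambda$, and points $x_n\to\bar x\in\bar H_\lambda$ at which $(P_{s_n})$ fails. We may assume $v(s_n+\cdot)\to V\in\omega$. After translations tending to zero, we may also assume $\lambda_n=\lambda$.

The $\alpha_n$ are bounded, so $Z\le0$ in $[-1,0]\times H$. Since $z(s_n,x_n)>0$, we get $Z(0,\bar x)=0$ and $\nabla Z(0,\bar x)=0$. If $\bar x\in\partial H$, the second equality uses $z=0$ on $\partial H$ and the convergence of the gradients.

Moreover $|\nabla V|+|\nabla\tilde V|\ge\eta$ at $(0,\bar x)$, so $\bar x\in\mathcal N$. By Lemma 9, $V(0)$ is symmetric in $\partial H$.

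By Lemma 8, there is a path in $\mathcal N$ from $\bar x$ to infinity. Reflecting its parts outside $\bar H$, and then continuing in $\bar H\setminus B_{R_1}$, we obtain a path from $\bar x$ to $x_*$ in $\mathcal N\cap\bar H$. Let $D$ be the intersection of $H$ with the $3r_0$-neighbourhood of this path. It is connected, and $\bar D\subset\mathcal N$ for small $r_0$.

On $\bar D$ we have $\nabla V(0)=\nabla\tilde V(0)\ne0$. Hence, for some $\tau\in(0,1/2)$ and all large $n$, the functions
$$
y_n(s,x)=-e^{-s}z(s_n+s,x)/\alpha_n
$$
solve equations $\partial_sy_n=\mathcal L_ny_n$ in $[-2\tau,0]\times D$ with uniform ellipticity and coefficient bounds. They satisfy $y_n\ge-3/n$, $y_n(\cdot,x_*)\ge1$, and $y_n=0$ on $\partial H$. Harnack's inequality for $y_n+3/n$ gives, for each compact $D'\subset D$,
$$
y_n\ge c(D')>0\quad\text{on }[-\tau,0]\times D'\quad\text{for large }n.\tag{5.3}
$$
If $\bar x\in H$, this contradicts $y_n(0,x_n)<0$.

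If $\bar x\in\partial H$, put $d=x_1-\lambda$ and consider the box $0<d<d_0$, $|x'-x_n'|<r_0$, $-\tau<s\le0$. For a small $d_0<r_0$ independent of $n$, the function
$$
\psi=\frac d{d_0}+\frac{d^2}{d_0^2}-\frac{3|x'-x_n'|^2}{r_0^2}+\frac{3s}\tau
$$
satisfies $\psi_s\le\mathcal L_n\psi$ in the box, because the second-order term of size $d_0^{-2}$ dominates. We have $\psi\le2$ on $\{d=d_0\}$, $\psi\le0$ on $\{d=0\}$, and $\psi\le-1$ on the rest of the parabolic boundary. By (5.3) and the maximum principle, $y_n\ge c\psi$ in the box for large $n$. Thus $y_n(0,x_n)>0$, again a contradiction. ∎

### Decay near critical points and at infinity

**Lemma 11.** *There is $\delta_0>0$ with the following property. Suppose $(P_s)$ holds for all $s\in[s',s'']$, and $m(s')\le\delta$ with $0<\delta\le\delta_0$. Then*
$$
m(s)\le3e^{\nu R_1/2}\,\delta e^{-\gamma(s-s')}\qquad(s'\le s\le s'').
$$

*Proof.* We have $z\le0$ in $H\cap\{R_1\le r\le R\}$. In $H\cap\{r>R\}$, the function $\delta e^{-\gamma(s-s')}\phi$ is a supersolution of (5.1), so it bounds $z$.

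It remains to treat $\Omega=H\cap B_{R_1}$, on whose boundary $z\le0$. Put
$$
\varepsilon(s)=\theta^{-1}\delta e^{-\gamma(s-s')}.
$$
We claim that $z<3\theta\varepsilon$ in $\Omega$. If not, decrease $s''$ so that the maximum of $z/\varepsilon$ over $[s',s'']\times\bar\Omega$ equals $3\theta$.

*Step 1: doubling the variables.* Let $Q$ be the compact subset of $[s',s'']\times\bar\Omega$ on which $|\nabla v|+|\nabla\tilde v|\le\eta$. For $b\in\mathbb R^N$, let $M(b)$ be the maximum of
$$
\Phi_b(s,x,y)=\frac{v(s,x)-\tilde v(s,y)}{\varepsilon(s)}-\frac{|q|^{p'}}{p'},\qquad q=\frac{x-y-b}{\varepsilon(s)},
$$
over all $(s,x,y)$ with $(s,x),(s,y)\in Q$. By $(P_s)$, $M(0)\ge3\theta$. We restrict $b$ to a ball about $0$ so small that
$$
M(b)>2\theta,\qquad |b|\le\varepsilon(s''),\qquad 2\eta|b|\le\theta\varepsilon(s'')/p' .
$$

At a maximizer, the Lipschitz bound on $\tilde v$ gives $|q|^{p'}\le C(1+|q|)$. Hence $|x-y|\le C\delta$. For small $\delta_0$, uniform continuity gives $|\nabla v|,|\nabla\tilde v|\le2\eta$ on the segment $[x,y]$. Therefore
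$$
v(s,x)-\tilde v(s,y)\le\min\{z(s,x),z(s,y)\}+2\eta|x-y| .
$$
By Young's inequality, $2\eta|q|-|q|^{p'}/p'\le\theta/p$. It follows that
$$
2\theta<M(b)\le\frac{\min\{z(s,x),z(s,y)\}}{\varepsilon(s)}+\theta\le4\theta .\tag{5.4}
$$
So both values of $z$ exceed $\theta\varepsilon(s)$. This forces $s>s'$ and $x,y\in\Omega$. By $(P_s)$, the inequality defining $Q$ is strict at both points. Every maximizer is therefore an unconstrained local maximum in $(x,y)$, and a local maximum with respect to earlier times.

*Step 2: every maximizer has $q=0$.* Suppose $q\ne0$. Then
$$
\nabla v(s,x)=\nabla\tilde v(s,y)=\xi:=|q|^{p'-2}q\ne0,
$$
so both functions are smooth near these points. Put $X=D^2v(s,x)$, $Y=D^2\tilde v(s,y)$ and $A=A(\xi)$.

Since $|q|^{p'}=|\xi|^p\le\theta$, (5.4) gives $v(s,x)-\tilde v(s,y)\le5\theta\varepsilon$. The inequality $\partial_s\Phi_b\ge0$ gives
$$
v_s(s,x)-\tilde v_s(s,y)\ge-\gamma\big(v(s,x)-\tilde v(s,y)\big).
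$$
Subtract the two equations. The absorption terms cancel, and we get
$$
A:(X-Y)\ge-5(1+\gamma)\theta\varepsilon .\tag{5.5}
$$

By Legendre duality, the Hessian of $|q|^{p'}/p'$ is $A^{-1}$. The second-order condition at the maximum, in the directions $(n,kn)$ with $n\in\mathbb R^N$, gives
$$
X-k^2Y\le(k-1)^2\varepsilon^{-1}A^{-1}\qquad(k\in\mathbb R).
$$
Also $A:Y=\Delta_p\tilde v(s,y)\le-h_0/2$, by the choice of $h_0$ and (5.2). Taking $k=1+\varepsilon h_0/(2N)$, we obtain
$$
A:(X-Y)\le-(k^2-1)\frac{h_0}2+\frac{N(k-1)^2}\varepsilon\le-\frac{\varepsilon h_0^2}{4N}.
$$
This contradicts (5.5) and (5.2).

*Step 3: the case $q=0$ is also impossible.* We use the translation device of Chen, Giga and Goto [13]. By Step 2, evaluating $\Phi_{b'}$ at a maximizer of $\Phi_b$ gives
$$
M(b')\ge M(b)-\varepsilon(s'')^{-p'}|b-b'|^{p'}.
$$
The same holds with $b$ and $b'$ exchanged. Since $p'>1$, $M$ is constant near $0$.

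Let $(s,x,x)$ maximize $\Phi_0$. For $y$ near $x$,
$$
\Phi_{x-y}(s,x,y)\le M(x-y)=M(0)=\Phi_0(s,x,x).
$$
Thus $\tilde v(s,\cdot)$ has a local minimum at $x$. But $-\Delta_p\tilde v(s)\ge h_0/2$ near $x$. By the strong minimum principle for $p$-superharmonic functions, $\tilde v(s)$ is constant near $x$, which contradicts that same inequality. This proves the claim and the lemma. ∎

### Moving the plane

**Proposition 12.** *There is $x_0$ such that, for every $V\in\omega$ and every $s$, $V(s)$ is radial and radially non-increasing about $x_0$.*

*Proof.* Call $\lambda$ *good* if $Z\le0$ in $\mathbb R\times H_\lambda$ for every $V\in\omega$. The good values form a closed set, which contains $[R_0,\infty)$ by (3.3). Let $\Lambda$ be the infimum of those $\lambda$ for which all values in $[\lambda,\infty)$ are good.

For $\lambda\le-R_0$, (3.3) gives the opposite inequality, so a good value there is a plane of symmetry. A positive function tending to zero at infinity cannot have two parallel planes of symmetry. Hence $|\Lambda|\le R_0$, and $\Lambda$ is good.

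We claim that every $V\in\omega$ is symmetric in $\partial H_\Lambda$. Otherwise, after a time shift, $Z(0)\not\equiv0$ for some $V$. Lemma 9 gives $Z(0)<0$ in $B_3(x_*)$. The strong maximum principle then gives $Z\le-2\alpha$ on $[0,1]\times\bar B_2(x_*)$ for some $\alpha>0$.

Choose $\delta\in(0,\delta_0]$ with $8e^{\nu R_1/2+2\gamma}\delta\le\kappa\alpha$. By the definition of $\omega$, there is an arbitrarily large $s'$ such that, for all $\lambda$ close enough to $\Lambda$,
$$
m\le\delta\ \text{ on }[s'-1,s'],\qquad z\le-\alpha\ \text{ on }[s'-1,s']\times\bar B_2(x_*).
$$
For such $\lambda$, we show that for all $s\ge s'-1$,
$$
m(s)<4e^{\nu R_1/2}\delta e^{-\gamma(s-s')},\qquad \max_{\bar B_1(x_*)}z(s)<-\tfrac12\alpha e^{-\gamma(s-s'+1)} .\tag{5.6}
$$

Both inequalities hold on $[s'-1,s']$. Suppose $s''>s'$ is the first time at which one fails. By the choice of $\delta$, Lemma 10 gives $(P_s)$ for every $s\in[s',s'']$. Lemma 11 then shows that the first inequality is strict at $s''$.

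Moreover, $(P_s)$ gives $z\le0$ on $\bar B_2(x_*)$. Comparison in (5.1) yields $-z\ge\alpha e^{-\gamma(s-s')}\chi$ in that ball. Since $\chi\ge9/16$ on $\bar B_1(x_*)$, the second inequality is also strict at $s''$. This proves (5.6).

Thus $m(s)\to0$, and all $\lambda$ near $\Lambda$ are good. This contradicts the definition of $\Lambda$ and proves the claim. Since all $\lambda\ge\Lambda$ are good, each $V(s)$ is also non-increasing in $x_1$ on $H_\Lambda$.

The same argument applies in every direction $n$. It gives a plane of symmetry $\{x\cdot n=\Lambda(n)\}$ that does not depend on $V$ or $s$. The barycentre $x_0$ of $V(s)$ satisfies $x_0\cdot n=\Lambda(n)$ for all $n$, so it does not depend on $V$ or $s$ either. Each $V(s)$ is invariant under all reflections fixing $x_0$, and the proposition follows. ∎

## 6. Proof of Theorem 1

Translate so that $x_0=0$. Lemmas 5 and 6 are unaffected.

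**Identification of the limit.** The energy of [1] is now available on $\omega$. For $V\in\omega$, radial monotonicity gives
$$
\mathcal AV=-e^{-r}\operatorname{div}(e^r|\nabla V|^{p-2}\nabla V).
$$
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(e^rdx)$, and put
$$
\mathcal J(W)=\frac1p\int e^r|\nabla W|^p\,dx,\qquad \mathcal E(W)=\mathcal J(W)-\frac12\|W\|^2 .
$$
The boundedness of $\mathcal AV$ and Lemmas 5 and 6 give $|\mathcal AV|+|V_s|\le Ce^{-r}$. So $s\mapsto V(s)$ is Lipschitz in $L^2(e^rdx)$. By convexity, for all $s$ and $s'$,
$$
\mathcal J(V(s'))-\mathcal J(V(s))\ge\langle\mathcal AV(s),V(s')-V(s)\rangle .
$$
Hence $\mathcal J(V(s))$ is Lipschitz, with derivative $\langle\mathcal AV,V_s\rangle$ almost everywhere. Therefore
$$
\frac d{ds}\mathcal E(V(s))=-\|V_s\|^2 .
$$
Since $V+|\nabla V|\le C\Gamma$, the energy is bounded and continuous on $\omega$. Thus $\int_{\mathbb R}\|V_s\|^2ds<\infty$, and every limit of $V(s_n+\cdot)$ with $s_n\to\pm\infty$ is stationary.

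A stationary element of $\omega$ is a positive radial $C^1$ solution of $\mathcal Af=f$ with exponential decay. By Theorem A it is $f_*$. So $\mathcal E(V(s))\to\mathcal E(f_*)$ as $s\to+\infty$ and as $s\to-\infty$. It follows that $V_s=0$ and $V=f_*$. Hence $\omega=\{f_*\}$, and $v(s)\to f_*$ locally uniformly.

**Relative error.** Both ratios $f_*/G_\pm$ tend to $L=\nu c_*$ at infinity. Fix $\varepsilon\in(0,L)$. By Lemma 5, we can choose positive affine functions $b_\pm$ on $[0,1]$ with
$$
b_\pm(1)=L\pm\varepsilon,\qquad b_-\le L-\varepsilon,\qquad b_+\ge L+\varepsilon,
$$
and such that $b_-(0)G_-\le v(s)\le b_+(0)G_+$ for all $r\ge2$ and $s\ge s_1$.

By (2.4), the functions $W_\pm(\tau,x)=b_\pm(\tau)G_\pm(r)$ satisfy
$$
\pm(\partial_\tau W_\pm+\mathcal AW_\pm-W_\pm)\ge W_\pm\big(cr^{-2}W_\pm^{p-2}-C\big)>0
$$
for $r\ge R_\varepsilon$, if $R_\varepsilon$ is large. Enlarge $R_\varepsilon$ so that $|f_*/G_\pm-L|<\varepsilon/2$ there.

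For large $s$, local convergence gives $W_-(\tau)\le v(s+\tau)\le W_+(\tau)$ on $\{r=R_\varepsilon\}$ for $0\le\tau\le1$. By comparison,
$$
(L-\varepsilon)G_-\le v(s+1)\le(L+\varepsilon)G_+\qquad(r\ge R_\varepsilon).
$$
On $\bar B_{R_\varepsilon}$, $v/f_*\to1$ uniformly. Since $\varepsilon$ is arbitrary, (1.3) follows. This proves (a).

**Necessity.** Suppose $|x|^\sigma u_0\to K$ and $T\le T_K$, so that $K>0$. Fix $t'<T$. Choose $b(0)<K$ close to $K$, and then $R$ large, so that $u_0\ge b(0)r^{-\sigma}$ for $r\ge R$ and the solution of
$$
b'=-\Big(1+\frac{N-1}R\Big)(\sigma b)^{p-1}
$$
is positive on $[0,t']$. This is possible because $t'<T_K$.

For every $\ell>0$, the function $b(t)(r+\ell)^{-\sigma}$ is a subsolution in $\{r>R\}$. For large $\ell$, it lies below the positive function $u$ on $[0,t']\times\{r=R\}$. Hence $u(t',x)\ge b(t')(r+\ell)^{-\sigma}$ for $r\ge R$. Since $f_*$ decays exponentially, the supremum in (1.3) is infinite for every $t'<T$ and every $x_0$. This proves (b). ∎
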